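\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\law}{law}

\begin{document}

\title{Limit laws for the quantum walk of F.~Riesz and for other walks with an invariant spectral measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A nontrivial probability measure on the unit circle determines, through its orthogonal Laurent polynomials, a quantum walk on the nonnegative integers. The Riesz product $\prod_{k\ge1}(1+\cos 4^k\theta)$ gives the Riesz walk, a model case of purely singular continuous spectrum. Gr\"unbaum, Vel\'azquez and Wilkening left open whether its position $X_t$ has a limit law, and Hanaoka and Konno conjectured several self-similarity properties of $X_t$.

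We show that there is no initial state for which $X_t/t$ converges in distribution. Its law approaches instead a continuous family of measures, periodic in $\log t$ and independent of the initial state. We compute this family on a dense set of parameters and prove the conjectured self-similarity properties. In particular, along $t=4^n$ the limit is an atom at the origin plus an explicit measure on a Cantor subset of $[2/3,1]$.

The log-periodic limit theorem holds for every nontrivial measure invariant under $z\mapsto z^b$. In a class that includes the Thue--Morse measure and the Gibbs measures of this map, the motion is ballistic, and only the Lebesgue measure has an ordinary limit law.
\end{abstract}

\section{Introduction}\label{sec:intro}

Orthogonal polynomials on the unit circle (OPUC) provide a model for any unitary operator with a cyclic vector \cite{Simon}. Cantero, Gr\"unbaum, Moral and Vel\'azquez \cite{CGMV} used this model to study coined quantum walks. Gr\"unbaum and Vel\'azquez \cite{GV} then went in the opposite direction, and attached a walk to an arbitrary measure.

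Let $\mu$ be a probability measure on $\T=\{z=e^{i\theta}\}$ which is nontrivial, that is, has infinite support, and write $\widehat\mu(j)=\int z^j\,d\mu$. Orthonormalizing $1,z^{-1},z,z^{-2},z^2,\dots$ in $L^2(\mu)$ we get a basis $\chi_0,\chi_1,\dots$. The vectors $\chi_{2x}$ and $\chi_{2x+1}$ are the states with spin up and spin down at the site $x\ge0$, and one step of the walk is multiplication by $z$. If the initial state is a unit vector $f\in L^2(\mu)$, the position $X_t^f$ at time $t$ has the distribution
\begin{equation}\label{eq:site}
 \Prob(X_t^f=x)=|\langle z^tf,\chi_{2x}\rangle|^2+|\langle z^tf,\chi_{2x+1}\rangle|^2,\quad x\ge0 .
\end{equation}
We write $X_t$ when $f=1$, which is the walk started at the origin with spin up.

For translation invariant walks, the position divided by time converges in distribution. This is the weak limit theorem of Konno \cite{Konno}; see also \cite{GJS}. Ballistic motion also holds for periodic walks \cite{DFO}, and is excluded by pure point spectrum \cite{CFV}. For singular continuous spectrum the general tools \cite{DFO,DFV} bound the rate of spreading, but do not give the shape of the distribution.

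The test case proposed in \cite{GV} comes from the singular continuous measures of F.~Riesz \cite{Riesz}, \cite[Ch.~V, \S7]{Zygmund},
\begin{equation}\label{eq:riesz}
 d\nu_b=\prod_{k=0}^\infty(1+\cos b^k\theta)\,\frac{d\theta}{2\pi}\quad (b\ge3),\qquad
 d\mu_R=\prod_{k=1}^\infty(1+\cos 4^k\theta)\,\frac{d\theta}{2\pi}.
\end{equation}
The walk of $\mu_R$ is called the \emph{Riesz walk}. The plot of its distribution at $t=800$ in \cite{GV} is very irregular, and led its authors not to expect a limit law of the usual kind. Whether a limit law exists is recorded as unresolved by Gr\"unbaum, Vel\'azquez and Wilkening \cite[\S7]{GVW}.

Hanaoka and Konno \cite{HK} found the return probability of this walk. From numerical experiments they also conjectured \cite[\S4]{HK} the following picture, which we give here in words. At time $4^n$ the mass away from the origin is spread almost evenly over a discrete Cantor set. The distribution at an even time is reproduced, after grouping sites, at the quadruple time. Finally, $X_{4^n}/4^n$ has a limit, formed by an atom at $0$ and a part carried by a self-similar subset of $[2/3,1]$.

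We answer the question on the limit law and prove these three statements in an exact form. The answer involves the following notion. Throughout, $b\ge2$ is an integer, and $W_\infty$ is the $L^\infty$ Wasserstein distance, that is, the essential supremum of the absolute difference of two quantile functions.

\begin{definition}\label{def:profile}
A \emph{profile} in base $b$ is a $W_\infty$-continuous family $\{\Lambda_\tau\}_{\tau>0}$ of probability measures on $[0,1]$ with $\Lambda_{b\tau}=\Lambda_\tau$. Random variables $Z_t$, $t\in\N$, \emph{follow} this profile if $Z_{t_n}/t_n$ converges in distribution to $\Lambda_\tau$ whenever
\begin{equation}\label{eq:seq}
 t_n=b^{k_n}\tau_n,\qquad k_n\in\N,\quad k_n\to\infty,\quad \tau_n\to\tau>0 .
\end{equation}
\end{definition}

Every sequence of times tending to infinity has a subsequence of the form \eqref{eq:seq}. So the subsequential limit laws of $Z_t/t$ are then exactly the $\Lambda_\tau$, $1\le\tau\le b$, and $Z_t/t$ converges in distribution if and only if the profile is constant.

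\begin{theo}\label{thm:riesz}
There is a profile $\{\Lambda_\tau\}$ in base $4$ which the Riesz walk $X_t^f$ follows for every initial state $f$. Moreover,
\[
 W_\infty\big(\law(X_t/t),\Lambda_t\big)\le 6/t,\quad t\ge1 .
\]
We have $\Lambda_1(\{0\})=1/4$ and $\Lambda_2(\{0\})=0$. Hence there is no $f$ for which $X_t^f/t$ converges in distribution.
\end{theo}

The measures $\Lambda_\tau$ are computed in Theorem~\ref{thm:explicit} for all $\tau=t/4^k$, and this determines the profile by continuity. We state the case $\tau=1$ here. For $\xi=(\xi_1,\xi_2,\dots)\in\{0,1\}^{\N}$ put $\sigma_j=2\xi_j-1$, $v_1=3$, $v_{j+1}=4v_j+3\sigma_j$, and
\begin{equation}\label{eq:rho}
 \rho_n(\xi)=\frac13\prod_{j=1}^n\Big(1-\frac{\sigma_j}{v_j}\Big)+\frac23\prod_{j=1}^n\Big(1+\frac{\sigma_j}{2v_j}\Big),\quad 0\le n\le\infty .
\end{equation}
We denote by $d\xi$ the fair coin tossing measure on $\{0,1\}^{\N}$.

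\begin{theo}\label{thm:HK}
The Riesz walk has the following properties.
\begin{enumerate}
\item[a)] Let $t=4^{n+1}$, $n\ge0$. Then $\Prob(X_t=0)=1/4$, and for each of the $2^n$ sites $x=t\,(1-\sum_{j=1}^n\xi_j4^{-j})$,
\[
 \Prob\big(X_t\in\{x-1,x\}\big)=\frac34\,2^{-n}\rho_n(\xi).
\]
All other sites have probability zero. Furthermore, $|\rho_n(\xi)-1|<0.03$ for all $\xi$ and all $0\le n\le\infty$.
\item[b)] For all integers $t,k\ge0$,
\[
 \Prob(X_{2t}\le 2k)=\Prob(X_{8t}\le 8k).
\]
\item[c)] $X_{4^n}/4^n$ converges in distribution to the measure $\Lambda_1$ given by
\[
 \int F\,d\Lambda_1=\frac14F(0)+\frac34\int F\Big(1-\sum_{j\ge1}\xi_j4^{-j}\Big)\rho_\infty(\xi)\,d\xi .
\]
\end{enumerate}
\end{theo}

The existence of a profile requires only invariance under the map $T(z)=z^b$. Recall that an invariant measure is mixing if $\int F\cdot(G\circ T^n)\,d\mu\to\int F\,d\mu\int G\,d\mu$ for all $F,G\in L^2(\mu)$. The \emph{sieved} measure $\mu^{[b]}$ is defined by
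\[
 \int F\,d\mu^{[b]}=\int\frac1b\sum_{w^b=z}F(w)\,d\mu(z).
\]
For instance, $\mu_R=\nu_4^{[4]}$.

\begin{theo}\label{thm:invariant}
Let $\mu$ be a nontrivial $T$-invariant probability measure. Then $X_t$ follows a profile in base $b$, the same for the walks of $\mu$ and of $\mu^{[b]}$. If $\mu$ is mixing, then for both walks $X_t^f$ follows this profile for every initial state $f$.
\end{theo}

This profile can be trivial. If $\mu$ is pure point, then $\{z^t\}$ is precompact in $L^2(\mu)$ and $\Lambda_\tau=\delta_0$ for all $\tau$. Following Keane \cite{Keane}, up to normalization, we call $\mu$ a \emph{$g$-measure} if
\begin{equation}\label{eq:g}
 d\mu=g\,d\mu^{[b]},\qquad g\ge0,\qquad \frac1b\sum_{w^b=z}g(w)=1,\quad z\in\T .
\end{equation}
Such a measure is $T$-invariant. The Riesz product $\nu_b$ corresponds to $g=1+\cos\theta$.

\begin{theo}\label{thm:g}
Let $\mu$ be a $g$-measure without atoms, where $g$ is either a trigonometric polynomial or a strictly positive H\"older continuous function. Its profile has the following properties.
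\begin{enumerate}
\item[a)] $\Lambda_\tau\ne\delta_0$ for every $\tau$, and $\liminf_{t\to\infty}\mathbb E X_t/t>0$.
\item[b)] $\Lambda_\tau(\{0\})=0$ for almost every $\tau$, while $\Lambda_t(\{0\})\ge|\widehat\mu(t)|^2$ for integers $t\ge1$. Consequently, $X_t/t$ converges in distribution if and only if $\mu$ is the Lebesgue measure.
\item[c)] If $g$ is a trigonometric polynomial of degree $L$, then
\[
 W_\infty\big(\law(X_t/t),\Lambda_t\big)\le\frac1t\max\Big\{1,\frac{L}{b-1}\Big\},\quad t\ge1 .
\]
\end{enumerate}
\end{theo}

\begin{remark}
Comparing the degrees $n$ and $bn$ by composition with a map of degree $b$ is a classical idea for balanced measures on Julia sets \cite{BGH,BBM}, and it was applied to quantum dynamics in \cite{Mantica}. In that setting composition sends each orthogonal polynomial to another one. Here it does not. For general invariant measures we use an inequality instead, and for $\nu_b$, $b$ even, an exact two-term formula.
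\end{remark}

Section~\ref{sec:approx} expresses the site distribution as an error of best approximation. Theorems~\ref{thm:invariant} and \ref{thm:g} are proved in Sections~\ref{sec:invariant} and \ref{sec:g}. In Section~\ref{sec:kernel} we obtain the two-term formula from the Christoffel--Darboux kernel at $z=1$, and in Section~\ref{sec:riesz} we deduce Theorems~\ref{thm:riesz} and \ref{thm:HK}. Section~\ref{sec:examples} contains examples. The extension of the Riesz walk to all the integers, also considered in \cite{GVW}, is not treated here.

\section{Site distribution and best approximation}\label{sec:approx}

For a bounded interval $I$ let $\cP_I$ be the span of the $z^j$ with integer $j\in I$. For real $x\ge0$ we abbreviate $\cP_x=\cP_{[-x,x]}$, and $\cP_x=\{0\}$ if $x<0$. Set
\[
 D_\mu(h,x)=\dist_{L^2(\mu)}(h,\cP_x)^2 .
\]
The subscript is omitted when the measure is clear.

Choose a random index $n$ with probability $|\langle z^tf,\chi_n\rangle|^2$. By \eqref{eq:site} we may take $X_t^f=\lfloor n/2\rfloor$. Put $Y_t^f=\lceil n/2\rceil$, and $Y_t=Y_t^1$. For integer $x\ge0$ the vectors $\chi_0,\dots,\chi_{2x}$ span $\cP_x$, and adding $\chi_{2x+1}$ gives $\cP_{[-x-1,x]}$. Therefore
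\begin{equation}\label{eq:XY}
 \Prob(Y_t^f>x)=D(z^tf,x),\qquad
 \Prob(X_t^f>x)=\dist\big(z^tf,\cP_{[-x-1,x]}\big)^2 .
\end{equation}
Since $Y_t^f-1\le X_t^f\le Y_t^f$, we may use $Y_t^f$ in place of $X_t^f$ in limit theorems.

The quantile function of $Y_t$ is
\[
 Q_t(p)=\min\{x\ge0:\ D(z^t,x)\le1-p\},\quad 0<p<1 .
\]
Taking $x=Q_t(p)$ we see that, for $\alpha,\beta\ge0$,
\begin{equation}\label{eq:compare}
 D(z^s,\alpha x+\beta)\le D(z^t,x)\ \text{ for all }x\ge0
 \quad\Longrightarrow\quad Q_s\le\alpha Q_t+\beta .
\end{equation}

\begin{lemma}\label{lem:Q}
For every nontrivial $\mu$ and all integers $s,t\ge0$ we have $Q_0=0$ and $|Q_t-Q_s|\le|t-s|$. If $\mu$ is $T$-invariant, then also $Q_{bt}\le bQ_t$.
\end{lemma}

\begin{proof}
Clearly $Q_0=0$. Multiplication by $z^{s-t}$ is an isometry that sends $z^t$ to $z^s$ and $\cP_x$ into $\cP_{x+|t-s|}$. If $\mu$ is invariant, then $h\mapsto h\circ T$ is an isometry that sends $z^t$ to $z^{bt}$ and $\cP_x$ into $\cP_{bx}$. In both cases \eqref{eq:compare} applies.
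\end{proof}

We also need the usual decomposition for sieved measures. The $j$th moment of $\mu^{[b]}$ is $\widehat\mu(j/b)$ if $b$ divides $j$, and is zero otherwise. Hence, for Laurent polynomials,
\begin{equation}\label{eq:sieve}
 h(z)=\sum_{r=0}^{b-1}z^rh_r(z^b)\quad\Longrightarrow\quad
 \|h\|_{\mu^{[b]}}^2=\sum_{r=0}^{b-1}\|h_r\|_\mu^2 .
\end{equation}

\section{Limit laws for invariant measures}\label{sec:invariant}

Let $\mu$ be nontrivial and $T$-invariant. For $\tau\ge0$ we have $0\le\lfloor b^{n+1}\tau\rfloor-b\lfloor b^n\tau\rfloor\le b-1$. So Lemma~\ref{lem:Q} shows that $b^{-n}(Q_{\lfloor b^n\tau\rfloor}+1)$ is nonincreasing in $n$, and
\begin{equation}\label{eq:q}
 q_\tau(p)=\lim_{n\to\infty}b^{-n}Q_{\lfloor b^n\tau\rfloor}(p)
\end{equation}
exists for every $p$. It is nondecreasing in $p$, and by the same lemma
\begin{equation}\label{eq:qprop}
 0\le q_\tau\le\tau,\qquad |q_\tau-q_{\tau'}|\le|\tau-\tau'|,\qquad q_{b\tau}=bq_\tau,\qquad q_t\le Q_t\quad(t\in\N).
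\end{equation}
For $\tau>0$ define $\Lambda_\tau$ as the image of the Lebesgue measure on $(0,1)$ under $q_\tau/\tau$. By \eqref{eq:qprop}, $\{\Lambda_\tau\}$ is a profile.

\begin{proof}[Proof of Theorem~\ref{thm:invariant}]
Let $t_n$ be as in \eqref{eq:seq}. By Lemma~\ref{lem:Q},
\[
 |Q_{t_n}-Q_{\lfloor b^{k_n}\tau\rfloor}|\le b^{k_n}|\tau_n-\tau|+1 .
\]
Thus $Q_{t_n}/t_n\to q_\tau/\tau$ pointwise, and $Y_t$ follows the profile.

Now assume that $\mu$ is mixing, and write $G(v)=\Lambda_\tau((v,\infty))$. We claim that
\begin{equation}\label{eq:claim}
 \lim_{n\to\infty}D(z^{t_n}f,vt_n)=\|f\|^2\,G(v)
\end{equation}
for every $f\in L^2(\mu)$ and every continuity point $v>0$ of $G$. By \eqref{eq:XY} this is the assertion for the initial state $f$. The function $\sqrt{D(\cdot,x)}$ is $1$-Lipschitz, so we may assume that $f$ is a Laurent polynomial, say $f\in\cP_K$.

Take a continuity point $v'\in(0,v)$ and $\varepsilon>0$. By the case $f=1$ we can fix $m$ so large that $s=\lfloor b^m\tau\rfloor$ satisfies
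\[
 D(z^s,v's)\le G(v')+\varepsilon,\qquad v'+\frac1{b^m\tau}<v .
\]
Let $h\in\cP_{v's}$ be the best approximation to $z^s$, and put $N=b^{k_n-m}$. The Laurent polynomial $f(z)\,z^{t_n-Ns}\,h(z^N)$ has degree at most $K+|t_n-Ns|+v'Ns$. This is less than $vt_n$ for large $n$, because $Ns/t_n\to s/(b^m\tau)$. Hence, by mixing,
\[
 D(z^{t_n}f,vt_n)\le\int|f|^2\,\big(|z^s-h|^2\circ T^{k_n-m}\big)\,d\mu\longrightarrow\|f\|^2D(z^s,v's).
\]
Letting $\varepsilon\to0$ and $v'\to v$ we obtain, for every Laurent polynomial $f$,
\begin{equation}\label{eq:limsup}
 \limsup_{n\to\infty}D(z^{t_n}f,vt_n)\le\|f\|^2G(v).
\end{equation}

For the lower bound fix $M>\max_\T|f|^2$. The Fej\'er--Riesz theorem gives a polynomial $f_1$ with $|f|^2+|f_1|^2=M$ on $\T$. Increase $K$ so that $f_1\in\cP_K$. If $h,h_1\in\cP_x$, then $(\bar fh+\bar f_1h_1)/M\in\cP_{x+K}$, and by the Cauchy--Schwarz inequality
\[
 M\,\Big|z^t-\frac{\bar fh+\bar f_1h_1}{M}\Big|^2\le|z^tf-h|^2+|z^tf_1-h_1|^2\quad\text{on }\T .
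\]
Therefore
\[
 M\,D(z^t,x+K)\le D(z^tf,x)+D(z^tf_1,x).
\]
With $t=t_n$ and $x=vt_n$ the left side tends to $MG(v)$. Applying \eqref{eq:limsup} to $f_1$ gives
\[
 \liminf_{n\to\infty}D(z^{t_n}f,vt_n)\ge(M-\|f_1\|^2)G(v)=\|f\|^2G(v),
\]
which proves \eqref{eq:claim}.

Finally, consider $\mu^{[b]}$. Let $f=\sum_rz^rf_r(z^b)$ be a Laurent polynomial and put $t^{(r)}=\lfloor(t+r)/b\rfloor$. By \eqref{eq:sieve} the approximation problem splits over the residue classes modulo $b$, and
\[
 \sum_{r=0}^{b-1}D_\mu\Big(z^{t^{(r)}}f_r,\frac xb+1\Big)\le D_{\mu^{[b]}}(z^tf,x)\le\sum_{r=0}^{b-1}D_\mu\Big(z^{t^{(r)}}f_r,\frac xb-1\Big).
\]
Each sequence $t_n^{(r)}$ has the form \eqref{eq:seq} with the same $\tau$, and $(vt_n/b\pm1)/t_n^{(r)}\to v$. So for $t=t_n$ and $x=vt_n$ both sums tend to $\|f\|^2_{\mu^{[b]}}G(v)$. If $f=1$, then $f_0=1$ and the other $f_r$ vanish, so mixing is not needed. General $f$ follow by density, as before.
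\end{proof}

\section{Transfer operators and the mass at the origin}\label{sec:g}

Lemma~\ref{lem:Q} bounds $Q_{bt}$ from above. For $g$-measures a bound from below is provided by the transfer operator
\[
 \cL_gh(z)=\frac1b\sum_{w^b=z}g(w)h(w).
\]
The coefficient of $z^j$ in $\cL_gh$ is the coefficient of $z^{bj}$ in $gh$. Hence
\begin{equation}\label{eq:degree}
 g\in\cP_L\quad\Longrightarrow\quad\cL_g\cP_x\subset\cP_{(x+L)/b}.
\end{equation}
If $\mu$ satisfies \eqref{eq:g}, then
\begin{equation}\label{eq:adjoint}
 \langle\phi\circ T,h\rangle=\langle\phi,\cL_gh\rangle .
\end{equation}

\begin{lemma}\label{lem:reverse}
Under the assumptions of Theorem~\ref{thm:g}, for each $\varepsilon>0$ there is $R>0$ such that
\begin{equation}\label{eq:reverse}
 D(z^t,x+R)\le(1+\varepsilon)\,D(z^{b^nt},b^nx)
\end{equation}
for all integers $t,n\ge0$ and all $x\ge0$. If $g\in\cP_L$, then \eqref{eq:reverse} holds with $\varepsilon=0$ and $R=L/(b-1)$.
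\end{lemma}

\begin{proof}
Suppose that $\tilde g\in\cP_L$ satisfies $\cL_{\tilde g}1=1$ and $0\le\tilde g\le(1+\lambda)g$. Then $\cL_{\tilde g}z^{bt}=z^t$, and Jensen's inequality gives $|\cL_{\tilde g}h|^2\le\cL_{\tilde g}|h|^2$. Thus
\[
 \|\cL_{\tilde g}h\|^2\le\int\tilde g\,|h|^2\,d\mu^{[b]}\le(1+\lambda)\|h\|^2 .
\]
Together with \eqref{eq:degree} this yields
\begin{equation}\label{eq:step}
 D\big(z^t,(x+L)/b\big)\le(1+\lambda)\,D(z^{bt},x).
\end{equation}
If $g\in\cP_L$, take $\tilde g=g$, $\lambda=0$, and iterate.

Let now $g>0$ be H\"older continuous, with an exponent $\gamma$ that we may assume to lie in $(0,1)$. Take for $\tilde g$ the Fej\'er mean of $g$ of degree $L$. It is nonnegative and differs from $g$ by $O(L^{-\gamma})$ uniformly. The condition $\cL_g1=1$ says that $g$ has mean $1$ and vanishing Fourier coefficients at the nonzero multiples of $b$, so it passes to $\tilde g$. Hence \eqref{eq:step} holds for every integer $L\ge1$, with $\lambda=CL^{-\gamma}$.

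Use \eqref{eq:step} with $L_k=\lceil\ell\,b^{k/2}\rceil$ to pass from the time $b^kt$ to the time $b^{k-1}t$, for $k=n,\dots,1$. We get
\[
 D\Big(z^t,x+\sum_{k\ge1}L_kb^{-k}\Big)\le D(z^{b^nt},b^nx)\prod_{k\ge1}\big(1+CL_k^{-\gamma}\big).
\]
The series converges, and the product is at most $1+\varepsilon$ if $\ell$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:g}]
Fix $\varepsilon$ and $R$ as in Lemma~\ref{lem:reverse}. Let $\tau\ge1$ and $t=\lfloor\tau\rfloor$. If $Q_{b^nt}(p)>2b^n$ for infinitely many $n$, then $q_t(p)\ge2$, and so $q_\tau(p)\ge1$ by \eqref{eq:qprop}. The set of $p$ with $Q_{b^nt}(p)>2b^n$ has measure $D(z^{b^nt},2b^n)$. By Fatou's lemma and \eqref{eq:reverse},
\begin{equation}\label{eq:atom}
 1-\Lambda_\tau(\{0\})\ge\limsup_{n\to\infty}D(z^{b^nt},2b^n)\ge\frac{D(z^t,R+2)}{1+\varepsilon}.
\end{equation}

Since $\mu$ is nontrivial, the right side is positive when $t>R+2$. So $\Lambda_\tau\ne\delta_0$ for large $\tau$, and by periodicity for all $\tau$. The mean of $\Lambda_\tau$ is continuous and positive on $[1,b]$, and $0\le X_t/t\le1$. This proves \emph{a)}.

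The quantity $1-D(z^t,R+2)$ is a sum of finitely many terms $|\int z^t\,\overline{\chi_j}\,d\mu|^2$. The measures $\overline{\chi_j}\,d\mu$ have no atoms, so by Wiener's theorem these terms tend to zero in Ces\`aro mean. The function $\tau\mapsto\Lambda_\tau(\{0\})$ is upper semicontinuous, hence measurable. Periodicity and \eqref{eq:atom} give
\[
 \int_1^b\Lambda_\tau(\{0\})\,d\tau=b^{-k}\int_{b^k}^{b^{k+1}}\Lambda_\tau(\{0\})\,d\tau
 \le b\varepsilon+b^{-k}\sum_{t=0}^{b^{k+1}}\big(1-D(z^t,R+2)\big).
\]
Letting $k\to\infty$ and then $\varepsilon\to0$, we find that $\Lambda_\tau(\{0\})=0$ for almost every $\tau$. On the other hand, $q_t\le Q_t$ implies
\[
 \Lambda_t(\{0\})\ge\Prob(Y_t=0)=|\widehat\mu(t)|^2 .
\]
So the profile can be constant only if $\widehat\mu(t)=0$ for all $t\ge1$. In that case $\mu$ is the Lebesgue measure and $X_t=t$. This proves \emph{b)}.

If $g\in\cP_L$, then \eqref{eq:reverse} and \eqref{eq:compare} give $Q_t\le b^{-n}Q_{b^nt}+L/(b-1)$. Hence
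\begin{equation}\label{eq:rate}
 0\le Q_t-q_t\le\frac{L}{b-1}.
\end{equation}
The quantile function of $X_t$ lies between $Q_t-1$ and $Q_t$, and \emph{c)} follows.
\end{proof}

\section{The Christoffel--Darboux kernel of the Riesz product}\label{sec:kernel}

In this section $b\ge4$ is even, $\nu=\nu_b$, and all norms are those of $L^2(\nu)$. The moments of $\nu$ are
\begin{equation}\label{eq:moments}
 \widehat\nu\Big(\sum_k\epsilon_kb^k\Big)=2^{-\sum_k|\epsilon_k|},\qquad\epsilon_k\in\{-1,0,1\},
\end{equation}
and $\widehat\nu$ vanishes at all other integers. In particular $\widehat\nu(j+b^nk)=\widehat\nu(j)\widehat\nu(k)$ when $|j|<b^n/2$, so $\nu$ is mixing.

Since $1+\cos\theta=|1+z|^2/2$, formulas \eqref{eq:g} and \eqref{eq:sieve} give
\begin{equation}\label{eq:norm}
 (1+z)f(z)=\sum_{r=0}^{b-1}z^rh_r(z^b)\quad\Longrightarrow\quad\|f\|^2=\frac12\sum_{r=0}^{b-1}\|h_r\|^2 .
\end{equation}
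Laurent polynomials $h_0,\dots,h_{b-1}$ arise in this way from a Laurent polynomial $f$ exactly when $\sum_rz^rh_r(z^b)$ vanishes at $z=-1$. As $b$ is even, this condition reads
\begin{equation}\label{eq:constraint}
 \sum_{r=0}^{b-1}(-1)^rh_r(1)=0 .
\end{equation}

We therefore need the norm of evaluation at $z=1$. Let $\varphi_j$ be the orthonormal OPUC of $\nu$, and let
\[
 \kappa_0=0,\qquad\kappa_m=\sum_{j=0}^{m-1}|\varphi_j(1)|^2,\quad m\ge1,
\]
be the values of the Christoffel--Darboux kernel at $(1,1)$. If $I$ contains $m$ integers, then $\kappa_m$ is the squared norm of the functional $h\mapsto h(1)$ on $\cP_I$. The sequence is strictly increasing, because OPUC have no zeros on $\T$ \cite[Thm.~1.7.1]{Simon}. So we can define
\[
 u_y=\frac{\kappa_{2y+1}+\kappa_{2y-1}}{\kappa_{2y+1}-\kappa_{2y-1}}>1,\quad y\ge1 .
\]

\begin{lemma}\label{lem:kernel}
Put $\beta=b/2$. For $y\ge1$,
\begin{equation}\label{eq:kappa}
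 \kappa_{2y-1}=\sum_{i=0}^{\beta-1}\kappa_{\lfloor(y+i)/\beta\rfloor},\qquad
 \frac2{\kappa_{2y}}=\frac1{\kappa_{2y-1}}+\frac1{\kappa_{2y+1}} .
\end{equation}
Consequently,
\begin{equation}\label{eq:u}
 u_1=3,\qquad u_{by-1}=bu_y+(b-1),\qquad u_{by}=bu_y-(b-1).
\end{equation}
\end{lemma}

\begin{proof}
Denote the sum in \eqref{eq:kappa} by $k(y)$. For $m\ge1$, the number $1/\kappa_m$ is the minimum of $\|f\|^2$ over $f\in\cP_{[0,m-1]}$ with $f(1)=1$. In the variables of \eqref{eq:norm}, $h_r$ ranges over $\cP_{I_r}$, where $I_r=\{j:0\le bj+r\le m\}$. The two conditions $f(1)=1$ and \eqref{eq:constraint} become
\[
 \sum_{r\text{ even}}h_r(1)=1,\qquad\sum_{r\text{ odd}}h_r(1)=1 .
\]
Any $N$ consecutive integers of one parity fall into $\beta$ residue classes modulo $b$, with multiplicities $\lfloor(N+i)/\beta\rfloor$, $0\le i<\beta$, in some order. The interval $[0,m]$ contains $\lfloor m/2\rfloor+1$ even and $\lceil m/2\rceil$ odd integers. So the two functionals above have squared norms $k(\lfloor m/2\rfloor+1)$ and $k(\lceil m/2\rceil)$ on $\bigoplus_r\cP_{I_r}$. They involve disjoint sets of variables, whence
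\[
 \frac2{\kappa_m}=\frac1{k(\lfloor m/2\rfloor+1)}+\frac1{k(\lceil m/2\rceil)} .
\]
Taking $m=2y-1$ and $m=2y$ we get \eqref{eq:kappa}.

Since $\kappa_1=1$ and $\kappa_3=k(2)=2$, we have $u_1=3$. Now write $A=\kappa_{2y-1}$, $H=\kappa_{2y}$, $B=\kappa_{2y+1}$ and $\eta=1/u_y$. As $H$ is the harmonic mean of $A$ and $B$,
\begin{equation}\label{eq:AHB}
 A:H:B=(1-\eta):(1-\eta^2):(1+\eta).
\end{equation}
Moreover, $k(by-1)=(\beta-1)H+A$, $k(by)=\beta H$ and $k(by+1)=(\beta-1)H+B$. Therefore
\[
 u_{by-1}=\frac{(b-1)H+A}{H-A}=\frac{b+(b-1)\eta}{\eta},\qquad
 u_{by}=\frac{(b-1)H+B}{B-H}=\frac{b-(b-1)\eta}{\eta},
\]
which is \eqref{eq:u}.
\end{proof}

The measure $\nu$ is symmetric under $\theta\mapsto-\theta$. So for $y\ge1$ the two-dimensional space $\cP_y\ominus\cP_{y-1}$ has an orthonormal basis formed by a real cosine polynomial $C_y$ and a real sine polynomial $S_y$. The next lemma is the two-term formula mentioned in Section~\ref{sec:intro}.

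\begin{lemma}\label{lem:split}
For $y\ge1$, $C_y\circ T$ is a unit vector in the span of $C_{by-1}$ and $C_{by}$, and $S_y\circ T$ is a unit vector in the span of $S_{by-1}$ and $S_{by}$. Moreover,
\[
 \langle C_y\circ T,C_{by-1}\rangle^2=\frac12\Big(1-\frac1{u_y}\Big),\qquad
 \langle S_y\circ T,S_{by-1}\rangle^2=\frac12\Big(1+\frac{b-2}{b\,u_y}\Big).
\]
\end{lemma}

\begin{proof}
Let $\phi\in\cP_y\ominus\cP_{y-1}$. Then $\phi\circ T\in\cP_{by}$, and it has the same norm as $\phi$. By \eqref{eq:degree} with $L=1$ we have $\cL_g\cP_{by-2}\subset\cP_{y-1}$, so \eqref{eq:adjoint} shows that $\phi\circ T\perp\cP_{by-2}$. Composition with $T$ preserves parity in $\theta$, and the first assertion follows. The two squared inner products are thus the values of $1-D(\phi\circ T,by-1)$ for $\phi=C_y$ and $\phi=iS_y$.

If $f\in\cP_{by-1}$, then $(1+z)f\in\cP_{[-by+1,by]}$. In the notation of \eqref{eq:norm} this means
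\begin{equation}\label{eq:ranges}
 h_0\in\cP_{[-y+1,y]},\qquad h_1,\dots,h_{b-1}\in\cP_{[-y,y-1]} .
\end{equation}
The components of $(1+z)\phi(z^b)$ are $\phi,\phi,0,\dots,0$. Hence
\begin{equation}\label{eq:min}
 2D(\phi\circ T,by-1)=\min\Big\{\|\phi-h_0\|^2+\|\phi-h_1\|^2+\sum_{r=2}^{b-1}\|h_r\|^2\Big\},
\end{equation}
subject to \eqref{eq:ranges} and \eqref{eq:constraint}.

We keep the notation $A,H,B,\eta$ of the previous proof. Each interval in \eqref{eq:ranges} contains $2y$ integers, so the functional in \eqref{eq:constraint} has squared norm $bH$. Let $\Delta$ be its value at the minimizer of the problem without the constraint \eqref{eq:constraint}. By the Pythagorean theorem, imposing the constraint increases the minimum by $|\Delta|^2/(bH)$.

Let $e$ be a unit vector with real coefficients that spans $\cP_{[-y+1,y]}\ominus\cP_{y-1}$. Its complex conjugate $\bar e$ spans $\cP_{[-y,y-1]}\ominus\cP_{y-1}$. We can write $e=aC_y+ia'S_y$ with $a,a'$ real and $a^2+a'^2=1$. Since $S_y(1)=0$,
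\[
 B-A=C_y(1)^2,\qquad H-A=e(1)^2=a^2C_y(1)^2 .
\]
By \eqref{eq:AHB} it follows that
\[
 a^2=\frac{1-\eta}2,\qquad a'^2=\frac{1+\eta}2,\qquad\frac{e(1)^2}{H}=\frac\eta{1+\eta}.
\]

For $\phi=C_y$ the unconstrained minimizer is $(ae,a\bar e,0,\dots,0)$, and $\Delta=0$. So \eqref{eq:min} gives $1-D(\phi\circ T,by-1)=a^2$, which is the first formula.

For $\phi=iS_y$ it is $(a'e,-a'\bar e,0,\dots,0)$, and $\Delta=2a'e(1)$. Now \eqref{eq:min} gives
\[
 1-D(\phi\circ T,by-1)=a'^2-\frac{2a'^2e(1)^2}{bH}=\frac{1+\eta}2-\frac\eta b,
\]
which is the second formula.
\end{proof}

\section{Site distribution of the Riesz walk}\label{sec:riesz}

We continue with $\nu=\nu_b$, $b\ge4$ even. For $1\le y\le t$ put
\[
 c_t(y)=\langle\cos t\theta,C_y\rangle^2,\qquad s_t(y)=\langle\sin t\theta,S_y\rangle^2,
\]
so that $\Prob(Y_t=y)=c_t(y)+s_t(y)$. These numbers are obtained from \eqref{eq:moments} by a finite Gram--Schmidt process, and $u_y$ is obtained from \eqref{eq:kappa}. Given $y$ and $\xi\in\{0,1\}^{\N}$, let
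\[
 \sigma_j=2\xi_j-1,\qquad v_1=u_y,\qquad v_{j+1}=bv_j+(b-1)\sigma_j,
\]
and
\[
 w_n^{t,y}(\xi)=c_t(y)\prod_{j=1}^n\Big(1-\frac{\sigma_j}{v_j}\Big)+s_t(y)\prod_{j=1}^n\Big(1+\frac{(b-2)\sigma_j}{b\,v_j}\Big).
\]
Since
\begin{equation}\label{eq:vgrowth}
 v_j-1\ge b^{j-1}(u_y-1),
\end{equation}
the functions $w_n^{t,y}$ converge uniformly as $n\to\infty$ to a continuous function $w_\infty^{t,y}$.

\begin{theo}\label{thm:explicit}
Let $t\ge1$ and $n\ge0$. For the walk of $\nu_b$ we have $\Prob(Y_{b^nt}=0)=\widehat\nu(t)^2$ and
\begin{equation}\label{eq:exact}
 \Prob\Big(Y_{b^nt}=b^n\Big(y-\sum_{j=1}^n\xi_jb^{-j}\Big)\Big)=2^{-n}w_n^{t,y}(\xi),\quad 1\le y\le t .
\end{equation}
All other values have probability zero. The profile of $\nu_b$ is given, at $\tau=b^kt$ with $k$ any integer, by
\begin{equation}\label{eq:Lambda}
 \int F\,d\Lambda_\tau=\widehat\nu(t)^2F(0)+\sum_{y=1}^t\int F\Big(\frac1t\Big(y-\sum_{j\ge1}\xi_jb^{-j}\Big)\Big)\,w_\infty^{t,y}(\xi)\,d\xi .
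\end{equation}
\end{theo}

\begin{proof}
Compose with $T$ the expansions
\[
 \cos t\theta=\widehat\nu(t)+\sum_{y=1}^t\langle\cos t\theta,C_y\rangle C_y,\qquad
 \sin t\theta=\sum_{y=1}^t\langle\sin t\theta,S_y\rangle S_y,
\]
and apply Lemma~\ref{lem:split}. The pairs $\{by-1,by\}$ are disjoint for different $y$, so there are no cross terms. The constant term is unchanged, $c_{bt}$ and $s_{bt}$ vanish outside these pairs, and
\[
 c_{bt}(by-\xi_1)=\frac{c_t(y)}2\Big(1-\frac{\sigma_1}{u_y}\Big),\qquad
 s_{bt}(by-\xi_1)=\frac{s_t(y)}2\Big(1+\frac{(b-2)\sigma_1}{b\,u_y}\Big).
\]
By \eqref{eq:u}, $u_{by-\xi_1}=v_2$. Induction on $n$ gives \eqref{eq:exact}. Dividing the position by $b^nt$ and letting $n\to\infty$ gives \eqref{eq:Lambda} for $\tau=t$, and hence for $\tau=b^kt$.
\end{proof}

For the rest of this section $b=4$. The letter $X$ refers to the walk of $\mu_R=\nu^{[4]}$, while $Y$, $Q$ and $q$ refer to the walk of $\nu=\nu_4$. By \eqref{eq:sieve}, only exponents divisible by $4$ contribute to the approximation of $z^{4s}$ in $L^2(\mu_R)$. For $x=4y,4y+1,4y+2$, the condition $4j\in[-x-1,x]$ is equivalent to $|j|\le y$. So \eqref{eq:XY} gives
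\begin{equation}\label{eq:XfromY}
 \Prob(X_{4s}\le4y)=\Prob(X_{4s}\le4y+2)=\Prob(Y_s\le y),\quad s,y\ge0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:HK}]
We have $\widehat\nu(1)=1/2$ and $\widehat\nu(2)=0$. Hence $c_1(1)=\|\cos\theta\|^2-1/4=1/4$ and $s_1(1)=\|\sin\theta\|^2=1/2$. As $u_1=3$, it follows that $w_n^{1,1}=\frac34\rho_n$. Now Theorem~\ref{thm:explicit} and \eqref{eq:XfromY} give \emph{c)} and the probabilities in \emph{a)}.

To estimate $\rho_n$, call $\rho_n'$ and $\rho_n''$ the first and second terms of \eqref{eq:rho}, and put $d_n=\rho_n''/2-\rho_n'$. Then $\rho_0=1$, $d_0=0$, and
\begin{equation}\label{eq:rec}
 \rho_n=\rho_{n-1}+\frac{\sigma_n}{v_n}\,d_{n-1},\qquad
 d_n=d_{n-1}+\frac{\sigma_n}{v_n}\,\frac{\rho_{n-1}-d_{n-1}}2 .
\end{equation}
By \eqref{eq:vgrowth}, $v_n\ge2\cdot4^{n-1}+1$. Thus $v_2\ge9$ and $\sum_{n\ge3}1/v_n\le1/24$. The first two steps give
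\[
 \rho_1=1,\qquad|d_1|=\frac16,\qquad|\rho_2-1|\le\frac1{54},\qquad|d_2|\le\frac16+\frac7{108}=\frac{25}{108}.
\]
Let $n\ge3$, and suppose that $|\rho_j-1|\le0.03$ and $|d_j|\le0.27$ for $2\le j<n$. Then $|\rho_j-d_j|/2\le0.65$ for these $j$, and summing \eqref{eq:rec} we get
\[
 |d_n|\le\frac{25}{108}+\frac{0.65}{24}<0.27,\qquad
 |\rho_n-1|\le\frac1{54}+\frac{0.27}{24}<0.0298 .
\]
By induction these bounds hold for all $n$, and in the limit $|\rho_\infty-1|\le0.0298$. This completes \emph{a)}.

We turn to \emph{b)}. The measure $\mu_R$ is invariant under $z\mapsto-z$, so even and odd powers of $z$ are orthogonal in $L^2(\mu_R)$. By \eqref{eq:XY} and \eqref{eq:XfromY},
\[
 \Prob(X_{2t}>2k)=D_{\mu_R}(z^{2t},2k),\qquad\Prob(X_{8t}>8k)=D_\nu(z^{2t},2k).
\]
Let $h\in\cP_{2k}$ be the best approximation to $z^{2t}$ in $L^2(\mu_R)$, and let $r=z^{2t}-h$. Then $r$ contains only even powers, so it is orthogonal in $L^2(\mu_R)$ to all of $\cP_{2k+1}$. Since $d\nu=(1+\cos\theta)\,d\mu_R$ and $(1+\cos\theta)\cP_{2k}\subset\cP_{2k+1}$, it is orthogonal to $\cP_{2k}$ in $L^2(\nu)$. Hence $D_\nu(z^{2t},2k)=\|r\|_\nu^2$. Finally, $|r|^2\cos\theta$ is odd under $z\mapsto-z$, so $\|r\|_\nu=\|r\|_{\mu_R}$.
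\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:riesz}]
The measure $\nu$ is invariant and mixing. By Theorem~\ref{thm:invariant}, $X_t^f$ follows the profile of $\nu$ for every $f$. Formula \eqref{eq:Lambda} gives $\Lambda_t(\{0\})=\widehat\nu(t)^2$, which equals $1/4$ for $t=1$ and $0$ for $t=2$.

For the rate, let $\widetilde Q_t$ be the quantile function of Section~\ref{sec:approx} for the measure $\mu_R$. By \eqref{eq:sieve}, $\widetilde Q_{4s}=4Q_s$, so \eqref{eq:rate} gives $0\le\widetilde Q_{4s}-q_{4s}\le4/3$. Choose $s\ge0$ with $|t-4s|\le2$. Lemma~\ref{lem:Q} and \eqref{eq:qprop} then give $-4\le\widetilde Q_t-q_t\le16/3$. The quantile function of $X_t$ lies between $\widetilde Q_t-1$ and $\widetilde Q_t$, so it differs from $q_t$ by less than $6$.
\end{proof}

\section{Examples}\label{sec:examples}

\noindent{\bf Example 1} (the Riesz walk at the times $4^n$). Table~\ref{tab} lists the first cases of Theorem~\ref{thm:HK}\,\emph{a)}. The mass away from the origin is evenly spread at $t=16$, but no longer at $t=64$.

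\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}\hline
$t$ & $x$ & $\Prob(X_t\in\{x-1,x\})$ & $\rho_n$\\ \hline
$4$ & $4$ & $3/4$ & $1$\\ \hline
$16$ & $12$ & $3/8$ & $1$\\
 & $16$ & $3/8$ & $1$\\ \hline
$64$ & $44$ & $91/480$ & $91/90$\\
 & $48$ & $89/480$ & $89/90$\\
 & $60$ & $53/288$ & $53/54$\\
 & $64$ & $55/288$ & $55/54$\\ \hline
\end{tabular}
\caption{\small The Riesz walk at $t=4^{n+1}$. The remaining mass $1/4$ is at the origin.}\label{tab}
\end{table}

By \eqref{eq:rec}, $\rho_2$ is the conditional expectation of $\rho_\infty$ given $\xi_1,\xi_2$, so $\rho_\infty$ is not constant. Thus the continuous part of $\Lambda_1$ is equivalent, but not proportional, to the uniform measure on a Cantor set of dimension $1/2$. For $\xi=(0,0,\dots)$ the recursion gives $\rho_3\approx1.0255$, $\rho_4\approx1.0275$ and $\rho_6\approx1.0281$, so the constant $0.03$ is close to the best possible.

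\medskip
\noindent{\bf Example 2} (the Riesz walk at the times $2\cdot4^n$). For $b=4$ we may take $C_1=2\cos\theta-1$ and $S_1=\sqrt2\sin\theta$. With $\widehat\nu(3)=1/4$ we find $c_2(1)=9/16$ and $s_2(1)=1/32$. By \eqref{eq:Lambda},
\[
 \Lambda_2\big([1/3,1/2]\big)=\frac{19}{32},\qquad\Lambda_2\big([5/6,1]\big)=\frac{13}{32}.
\]
So the velocities in $[1/3,1/2]$ carry more than half of the limiting mass along $t=2\cdot4^n$, and none of it along $t=4^n$.

\medskip
\noindent{\bf Example 3} (the Thue--Morse measure). The measure $\prod_{k\ge0}(1-\cos2^k\theta)\,d\theta/2\pi$ is singular continuous \cite{Kakutani}. It satisfies \eqref{eq:g} with $b=2$ and $g=1-\cos\theta$. From \eqref{eq:g} we get $\widehat\mu(1)=-(1+\widehat\mu(1))/2$, that is, $\widehat\mu(1)=-1/3$. By Theorem~\ref{thm:g} its walk is ballistic, and the law of $X_t/t$ is within $1/t$ of $\Lambda_t$. There is no limit law, since $\Lambda_1(\{0\})\ge1/9$ while $\Lambda_\tau(\{0\})=0$ for almost every $\tau$.

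\medskip
\noindent{\bf Example 4} (Gibbs measures). Let $\mu$ satisfy \eqref{eq:g} with $g$ strictly positive and H\"older continuous. Then $\max g<b$ and $\mu(\{z\})=b^{-1}g(z)\,\mu(\{z^b\})$. Applying this at an atom of largest mass shows that $\mu$ has no atoms. By Theorem~\ref{thm:g} the walk is ballistic, and $X_t/t$ converges in distribution only when $g\equiv1$.

\end{document}
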